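\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\res}{{\restriction}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\otp}{\operatorname{otp}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Can you take the mad families away\\[2mm] from every regular cardinal?}

\bigskip
\textbf{Abstract}
\end{center}

\begin{quote}
We show that $ZF+DC_{\aleph_1}+$``no regular cardinal carries a mad family'' is equiconsistent with $ZFC$. The model has the cardinals and cofinalities of $L$.
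\end{quote}

\section*{Introduction}

Let $\lambda$ be an infinite regular cardinal. A family $\A\subseteq[\lambda]^\lambda$ is \emph{almost disjoint} if any two of its members meet in a set of size $<\lambda$. It is \emph{$\lambda$-mad} if it is maximal with this property and $|\A|\ge\lambda$, that is, $\lambda$ injects into $\A$. The axiom of choice gives such a family on every $\lambda$. We ask how much it costs to have none at all, while keeping dependent choice.

For $\lambda=\omega$, Mathias [Ma] obtained a model of $ZF+DC$ without mad families from a Mahlo cardinal, and T\"ornquist [To] lowered the assumption to an inaccessible. Horowitz and Shelah then removed it:

\textbf{Theorem [HwSh1]:} $ZF+DC_{\aleph_1}+$``there are no $\omega$-mad families'' is equiconsistent with $ZFC$.

At an uncountable cardinal they needed much more:

\textbf{Theorem [HwSh2]:} If $\theta$ is a Laver-indestructible supercompact cardinal, then there is a model of $ZF+DC_\theta$ with no $\theta$-mad families.

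They asked for the consistency strength of this conclusion. Chan, Jackson and Trang [CJT] showed that $AD^+$ excludes mad families on the regular cardinals below $\Theta$. We extend the theorem of [HwSh1] from $\omega$ to all regular cardinals at once, with the same amount of choice and no large cardinals:

\textbf{Theorem:} $ZF+DC_{\aleph_1}+$``for every regular $\lambda$ there are no $\lambda$-mad families'' is equiconsistent with $ZFC$.

This is the case $\mu=\omega$ of the following result, applied in $L$, cut at its first inaccessible if it has one.

\textbf{Theorem:} Assume that $V=L$, that $\mu$ is regular, and that there is no inaccessible above $\mu$. Some class generic extension has an inner model $N$, with the same cardinals and cofinalities as $L$, such that:

a. $N\models ZF+DC_{\mu^+}$.

b. In $N$ there are no $\omega$-mad families, and no $\lambda$-mad families for any regular $\lambda>\mu$.

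In particular, the question of [HwSh2] has the answer ``that of $ZFC$'' for $\theta=\aleph_{n+1}$, for $\theta=\aleph_{\omega+2}$, and for the other such successors of regular cardinals. Singular cardinals are not treated here, and neither are the uncountable $\lambda\le\mu$ when $\mu>\omega$.

As in [HwSh1] and [HwSh2], we compare a member of a definable family with a generic copy of itself and show that the two have a large intersection. Those papers get this from a $\lambda$-complete ultrafilter, and for $\lambda=\omega$ we use their argument. For uncountable $\lambda$ we use names over an auxiliary forcing as the stems of our conditions, so that two conditions can be merged by cases. The auxiliary forcing must permit this at infinitely many coordinates together, and must still split as a product between a part of the iteration and its copy. Definitions 2 and 5 arrange this. The use of names and term forcing goes back to Mitchell [Mi], non-linear iterations to Hechler [He], and the treatment of successors of singular cardinals by tails to Cummings and Shelah [CuSh].

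\section*{The proof}

\textbf{Hypothesis 1:} 1. $V=L$, $\mu$ is regular, there is no inaccessible above $\mu$, $\theta=\mu^+$ and $\kappa=\theta^+$. So $GCH$ and $\square_\theta$ hold, and every regular cardinal above $\mu$ is a successor.

2. We write $q\le p$ when $q$ is stronger. Names are canonical names. A forcing is $\chi$-closed if descending sequences of length $<\chi$ have lower bounds. \emph{Easton's lemma} is the following fact. If $\mathbb A$ is $\chi$-cc and $\T$ is $\chi$-closed, then $\mathbb A$ stays $\chi$-cc after forcing with $\T$, and every sequence of ordinals of length $<\chi$ added by $\mathbb A\times\T$ is added by $\mathbb A$.

\textbf{Definition 2:} 1. Let $I=[\kappa]^{<\omega}$, and $v_\eta=[\eta]^{<\omega}$ for $\eta<\kappa$. Let $\mathcal R$ be the Boolean algebra of subsets of $I$ generated by the sets $\{x:x\cap J=\emptyset\}$, where $J$ is an interval of $\kappa$. Note that $\mathcal R$ contains each $v_\eta$ and each singleton.

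2. Let $\mathcal S=\{m\in\mathcal R:m\subseteq v_\eta$ for some $\eta<\kappa\}$. For $m\in\mathcal S$, let $\rk(m)$ be the least $\xi$ such that $(\bigcup m)\setminus\xi$ is finite. Write $m'\prec m$ if $m'\subseteq m$ and $\rk(m')<\rk(m)$.

3. For $\xi<\eta<\kappa$ define $\pi_{\xi\eta}:I\to I$ by
\[
\pi_{\xi\eta}(x)=\begin{cases}x\triangle\{\eta\}&\text{if }x\cap[\xi,\eta)\ne\emptyset,\\ x&\text{otherwise.}\end{cases}
\]

\textbf{Observation 3:} 1. $\pi=\pi_{\xi\eta}$ is an involution, it is the identity on $v_\xi$, and $\pi[v_\eta]\cap v_\eta=v_\xi$.

2. If $\eta\in y$ then $\pi$ maps $[y]^{<\omega}$ onto itself. Also $\pi$ preserves $\mathcal R$, $\mathcal S$, $\rk$ and $\prec$.

3. At most $\theta$ members of $\mathcal S$ are contained in $v_\xi$, and all of them are $\prec v_{\xi+\omega}$. $\square$

\textbf{Claim 4:} Let $\nu\in\{\mu,\theta\}$. There are families $\mathcal K_\alpha\subseteq[\kappa]^{\le\nu}$ $(\alpha<\nu^+)$, nonempty and closed under adding finitely many points, such that:

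1. Every set in $[\kappa]^{\le\nu}$ is contained in a member of $\mathcal K_\alpha$, for all large enough $\alpha$.

2. Let $M$ be an elementary submodel of a large $H(\Theta)$ which contains the relevant parameters, with $\nu\subseteq M$ and $|M|=\nu$. If $\alpha\in M\cap\nu^+$, $\mathcal Y\in M$, $\mathcal Y\subseteq\mathcal K_\alpha$ and $|\mathcal Y|\le\nu^+$, then $y\cap M\in M$ for all $y\in\mathcal Y$.

\textbf{Proof:} For $\nu=\theta$ let $\mathcal K_\alpha=\{\alpha\cup x:x\in I\}$. Both clauses are clear.

For $\nu=\mu$, fix a $\square_\theta$-sequence $(C_\sigma:\sigma<\kappa)$ and let $\rho:[\kappa]^2\to\theta$ be the function derived from it by Todorcevic [Td, Section 7.3] (see also [LHR, Lemma 3.15]). Put $y_\alpha(\sigma)=\{\zeta<\sigma:\rho(\zeta,\sigma)\le\alpha\}\cup\{\sigma\}$. We use three of its properties:

a. $y_\alpha(\sigma)$ is a closed set of ordinals of size $<\theta$.

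b. If $\zeta\in y_\alpha(\sigma)$ then $y_\alpha(\sigma)\cap(\zeta+1)=y_\alpha(\zeta)$. This is subadditivity.

c. $\rho(\zeta,\sigma)\ge\otp(C_\sigma\cap\zeta)$. This is part of the definition of $\rho$.

Let $\mathcal K_\alpha=\{y_\alpha(\sigma)\cup x:\sigma<\kappa,\ x\in I\}$. Clause (1) is clear. In (2), $\bigcup\mathcal Y$ is bounded by an ordinal in $M\cap\kappa$, so it suffices to consider $y=y_\alpha(\sigma)$ with $\sigma$ below such an ordinal. We may assume $y\cap M\neq\emptyset$. If $y\cap M$ has a maximum $\zeta$, then $y\cap M=y_\alpha(\zeta)\in M$ by (a) and (b).

Otherwise $\tau=\sup(y\cap M)$ belongs to $y\setminus M$. Let $\tau^*=\min((M\cap\kappa)\setminus\tau)$. By elementarity $\tau$ is a limit point of $C_{\tau^*}$, so $C_\tau=C_{\tau^*}\cap\tau$. As $C_{\tau^*}\not\subseteq M$, it has order type $\theta$. Its $(\alpha+1)$-th element lies in $M$, hence below $\tau$. By (c), $\rho(\zeta,\tau)>\alpha$ for all large $\zeta<\tau$. This contradicts (b). $\square$

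\textbf{Definition 5:} Let $\nu\in\{\mu,\theta\}$. Let $\mathcal B_\nu$ be the closure under differences and unions of size $<\nu$ of the sets
\[
\{\alpha\}\times([y]^{<\omega}\cap m)\qquad(\alpha<\nu^+,\ y\in\mathcal K_\alpha,\ m\in\mathcal R).
\]
The forcing $\E_\nu$ consists of the partial functions $e:\nu^+\times I\to2$ with $e^{-1}\{0\},e^{-1}\{1\}\in\mathcal B_\nu$, ordered by reverse inclusion. For $v\in\mathcal R$, let $e\res v$ be the restriction of $e$ to $\nu^+\times v$, and let $\E_\nu\res v$ be the set of these restrictions.

\textbf{Claim 6:} Let $\E=\E_\nu$.

1. $\E$ is $\nu$-closed, $\E\cong\E\res v\times\E\res(I\setminus v)$ for $v\in\mathcal R$, and $|\E\res m|\le\nu^+$ for $m\in\mathcal S$.

2. $\E$ is $\nu^+$-cc.

3. Each $\pi_{\xi\eta}$ acts on $\E$ as an automorphism. So does the \emph{flip} which reverses all values on a given $b\in\mathcal B_\nu$.

4. Let $\xi<\eta$, $\pi=\pi_{\xi\eta}$ and $e\in\E$. Let $S$ be a set of at most $\nu$ members of $\mathcal S$, each contained in $v_\eta$ but not in $v_\xi$. There are $e_0,e_1\in\E$ such that $e\cup e_0\cup\pi e_1\in\E$, and $e_0\res m$ and $e_1\res m$ are incompatible for every $m\in S$.

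\textbf{Proof:} Every condition has size $\le\nu$ and mentions fewer than $\nu$ first coordinates. Two conditions are compatible iff they agree on their common domain. Now (1) and (3) follow from $GCH$, Observation 3, and the closure of $\mathcal K_\alpha$ under adding a point.

2. Suppose that $F$ is an antichain of size $\nu^+$, and fix $\nu^+$ generators of $\mathcal B_\nu$ from which all its members are built. Take $M$ as in Claim 4, containing all this and closed under sequences of length $<\nu$. Consider one of these generators, $b=\{\alpha\}\times([y]^{<\omega}\cap m)$. If $\alpha\notin M$ then $b\cap M=\emptyset$. Otherwise $y\cap M\in M$, and the trace of any interval on $y\cap M$ is in $M$, so $b\cap M\in M$. The property $b\cap M\in M$ is preserved by differences and by unions of size $<\nu$. Hence $e\cap M\in M$ for every $e\in F$.

Take $e\in F\setminus M$. By elementarity there is $e'\in F\cap M$ with $e\cap M\subseteq e'$. As $e'\subseteq M$, it is compatible with $e$, a contradiction.

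4. Choose $x_m\in m\setminus v_\xi$ for $m\in S$. Choose $\alpha$ not mentioned by $e$ and $y\in\mathcal K_\alpha$ which includes every $x_m$. Let $e_i$ be constantly $i$ on $b=\{\alpha\}\times([y]^{<\omega}\cap(v_\eta\setminus v_\xi))$. Since $b\cap\pi b=\emptyset$, this works. $\square$

We now define the iteration that adds the sets which destroy mad families. It will be used twice, over a ground model $U$:

(i) $\nu=\theta$, $U=L$, and $\Lambda$ is the class of regular cardinals $\ge\kappa$, or an initial segment of it.

(ii) $\nu=\mu$, $\Lambda=\{\theta\}$, and $U$ is a cofinality preserving extension of $L$ which is contained in a $\theta$-closed extension.

In both cases $\E=\E_\nu$ satisfies Claim 6 in $U$, and $\lambda^{<\lambda}=\lambda$ for $\lambda\in\Lambda$.

\textbf{Definition 7:} A \emph{row} is a pair $r=(\lambda,m)\in\Lambda\times\mathcal S$. Its \emph{cardinal} is $\lambda$, and it \emph{lies in} $v$ if $m\subseteq v$. Put $(\lambda',m')\prec(\lambda,m)$ if $\lambda'\le\lambda$ and $m'\prec m$. We define $\PP=\PP(\nu,\Lambda)$ by recursion on $\prec$. For $r=(\lambda,m)$, let $\PP_r$ consist of the conditions which use only $\E\res m$ and rows $\prec r$. A superscript $\le\chi$ or $>\chi$ restricts the cardinals of the rows used.

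1. A condition is a pair $(e,t)$, where $e\in\E$ and $t$ is a function on a set of rows, with fewer than $\lambda$ rows of cardinal $\lambda$ for each $\lambda$.

2. For $r=(\lambda,m)\in\dom t$ we have $t(r)=(\dot s,\dot C)$. Here the \emph{stem} $\dot s$ is an $\E\res m$-name for a bounded subset of $\lambda$, and $\dot C$ is a $\PP_r$-name for a club of $\lambda$ lying above $\dot s$. We require $\dot C$ to be a \emph{tail name}: for each $\chi\in\Lambda\cap\lambda$ it is forced to equal some $\PP_r^{>\chi}$-name. The \emph{trivial} value is $(\emptyset,\lambda)$.

3. $(e',t')\le(e,t)$ iff $e'\supseteq e$, $\dom t'\supseteq\dom t$, and for each $r\in\dom t$ the restriction of $(e',t')$ to $\PP_r$ forces
\[
\dot s\subseteq\dot s'\subseteq\dot s\cup\dot C\quad\text{and}\quad\dot C'\subseteq\dot C,
\]
where $t(r)=(\dot s,\dot C)$ and $t'(r)=(\dot s',\dot C')$.

4. $\T$ is the set of all such $t$, with $t'\le t$ iff $(\emptyset,t')\le(\emptyset,t)$. Let $t\res\eta$ be the restriction of $t$ to the rows lying in $v_\eta$.

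5. Given a generic filter, $h_r$ is the union of the values of the stems at $r$. By density, $h_r$ is unbounded in $\lambda$ and is contained, up to a bounded set, in the value of every tail name for a club.

\textbf{Claim 8:} Let $\chi\in\Lambda\cup\{\nu\}$.

1. Let $v\in\mathcal R$, and let $\Gamma$ be a set of rows lying in $v$ which is $\prec$-downward closed among the rows of cardinal $>\chi$. Then $(e,t)\mapsto(e\res v,t\res\Gamma)$ is a projection onto a complete subforcing.

2. If $t$ and $t'$ have the same stems on their common rows, then they are compatible in $\T$.

3. $\T=\T^{\le\chi}\times\T^{>\chi}$, where $\T^{\le\chi}$ is $\chi^+$-Knaster and $\T^{>\chi}$ is $\chi^+$-closed.

4. (a) If $(e,t')\le(\emptyset,t)$, then there is $t''\le t$ in $\T$ such that $(e,t'')$ is equivalent to $(e,t')$.

(b) Suppose that $t_0,t_1\le t$ in $\T$ have the same domain and $t_0\res\xi=t_1\res\xi$. Suppose that $e_0\res m$ and $e_1\res m$ are incompatible for every row $(\lambda,m)\in\dom t_0$ which does not lie in $v_\xi$. Then there is $t''\le t$ in $\T$ such that $(e_i,t'')$ is equivalent to $(e_i,t_i)$ for both $i<2$.

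5. $\PP$ is a projection of $\PP^{\le\chi}\times\T^{>\chi}$ and of $\E\times\T$. These forcings preserve cofinalities.

\textbf{Proof:} We prove all clauses together by induction on $\prec$, for each $\PP_r$ and then for $\PP$. In particular, $\lambda$ is regular after forcing with $\PP_{(\lambda,m)}$.

1. Because of the tail requirement, the order at a row of $\Gamma$ depends only on the restricted conditions. Any extension of $(e\res v,t\res\Gamma)$ in the subforcing can be completed by the remaining coordinates of $(e,t)$.

2. Intersect the clubs on the common rows. No stem grows, so the result extends both.

3. The factorization follows as in (1). A row of cardinal $\lambda$ has at most $\lambda$ possible stems, by Claim 6(1,2). In case (i) there are therefore at most $\chi$ assignments of stems to rows of cardinal $\le\chi$, and we apply (2). In case (ii) we first use the $\Delta$-system lemma. For a descending sequence of length $\le\chi$ in $\T^{>\chi}$, take the union of the stems and the intersection of the clubs at each row. By induction on the rows, this is a lower bound.

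4. Read $t(r)$ as trivial when $r\notin\dom t$. For (b), let $t''(r)=t_0(r)$ if $r$ lies in $v_\xi$. At any other row $r=(\lambda,m)$ define the names by cases: $t''(r)$ equals $t_i(r)$ if $e_i\res m$ is in the generic, and equals $t(r)$ if neither is. These are names of the required kinds.

If $(\lambda',m')\prec r$ then $m'\subseteq m$, so $e_i\res m$ extends $e_i\res m'$. Thus, below $e_i\res m$, the restrictions of $t''$ and $t_i$ to $\PP_r$ are equivalent, and they force that $t_i(r)$ extends $t(r)$. In the remaining case $t''(r)=t(r)$. Hence $t''\le t$, and the equivalences are clear. For (a) use the same definition at every row, with the single pair $(e,t')$.

5. The projections come from 4(a), applied to the rows of cardinal $>\chi$. By (3), $\E\times\T$ is the product of a $\chi^+$-cc forcing and a $\chi^+$-closed forcing for each $\chi\in\Lambda\cup\{\nu\}$, and it is $\nu$-closed. So it preserves cofinalities by Easton's lemma. (In case (ii) the whole forcing is $\theta^+$-cc.) $\square$

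\textbf{Definition 9:} 1. Apply Definition 7 in case (i), with $\Lambda$ the class of all regular cardinals $\ge\kappa$. Let $(E,H)$ be generic over $L$ for $\E_\theta\times\T$. Let $G$ be the induced generic for $\PP(\theta,\Lambda)$, and $G^\Omega$ its restriction to the rows of cardinal $\le\Omega$.

2. In $L$, let $\D$ be the following finite support iteration over $\E_\mu$. Its coordinates are the pairs $(m,\dot\U)$, where $m\in\mathcal S$ and $\dot\U$ is a $\D_m$-name for a nonprincipal ultrafilter on $\omega$. Here $\D_m$ uses $\E_\mu\res m$ and the coordinates $(m',\dot\U')$ with $m'\prec m$. A condition is a pair $(e,d)$, where $e\in\E_\mu$, $d$ is a finite function, and $d(m,\dot\U)=(s,\dot B)$ for a finite $s\subseteq\omega$ and a $\D_m$-name $\dot B$ for a member of $\dot\U$ above $s$. The order is as in Definition 7(3).

So each coordinate adds a pseudo-intersection of its ultrafilter. Claim 8(1,2) has its obvious analogue. By the $\Delta$-system lemma, the quotient of $\D$ over $\E_\mu$ is ccc in every outer model with the same $\omega_1$. In particular $\D$ is $\theta$-cc.

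3. In $L[E]$, let $\Q$ consist of the triples $(e,d,t)$ with $(e,d)\in\D$ and $(e,t)\in\PP(\mu,\{\theta\})$, ordered by both orders. It is a projection of the product of $\D$ with a $\theta$-closed, $\kappa$-Knaster forcing, so it is $\kappa$-cc. Its conditions have size $\le\theta$ over $L$, and $L[E,H]$ has the same $\theta$-sequences of ordinals as $L[E]$. Hence $\Q$ is the same when computed in $L[G^\Omega]$ or in $L[E,H]$. It depends only on the model $L[E]$, and not on $E$ itself. Let $K$ be $\Q$-generic over $L[E,H]$.

4. For $\eta<\kappa$, let $g^\Omega_\eta$ consist of $E\res v_\eta$ and the sequence of the sets $h_r$ given by $G^\Omega$ for the rows lying in $v_\eta$. Let $k_\eta$ consist of the corresponding objects given by $K$: the generic for $\E_\mu\res v_\eta$, and the pseudo-intersections and sets $h_r$ at the coordinates with $m\subseteq v_\eta$. Let $k=(k_\eta:\eta<\kappa)$.

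5. Let $\X^\Omega$ be the class of sets of ordinals which belong to $L[g^\Omega_\eta,k_\eta]$ for some $\eta<\kappa$, and let $\X=\bigcup_\Omega\X^\Omega$. Our model is $N=\bigcup_\delta N_\delta$, where $N_0=\emptyset$, unions are taken at limits, and
\[
N_{\delta+1}=\operatorname{Def}(N_\delta,\in,\X\cap N_\delta)\cup(\X\cap\mathcal P(\delta)).
\]

\textbf{Claim 10:} $N\models ZF+DC_\theta$, and $N$ has the same cardinals and cofinalities as $L$.

\textbf{Proof:} By Claim 8(3) and Easton's argument [Je, proof of Theorem 15.18], $L[E,H]$ satisfies $ZFC$, also with a predicate for $H$, and has the cofinalities of $L$. The forcing $\Q$ preserves cofinalities, by Claim 8(5) and the ccc of the quotient of $\D$. So the same holds for $V^*=L[E,H,k]$. The hierarchy $(N_\delta)$ is definable there, and $N\models ZF$ by the reflection argument used for $L(X)$.

Let $\mathbb B_\eta$ be the complete subalgebra of the completion of $\E_\theta*\dot\Q$ generated by the names for $E\res v_\eta$ and $k_\eta$. By the $\kappa$-cc, $\bigcup_{\eta<\kappa}\mathbb B_\eta$ is complete. By Easton's lemma, a $\theta$-sequence of ordinals in $V^*$ is added by this algebra. Hence it is added by some $\mathbb B_\eta$, so it is coded by a member of $\X$.

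Every member of $N$ is definable in $N$ from ordinals, some $\X\cap\mathcal P(\delta)$, and some pair $(g^\Omega_\eta,k_\eta)$. For $\theta$ many members we may use the same $\delta$, $\Omega$ and $\eta$. It follows that $N$ is closed under $\theta$-sequences in $V^*$. This gives $DC_\theta$. $\square$

\textbf{Main claim 11:} If $\lambda=\omega$, or $\lambda>\mu$ is regular, then there are no $\lambda$-mad families in $N$.

\textbf{Proof:} Let $\A\in N$ be almost disjoint on $\lambda$, and let $\bar A=(A_i:i<\lambda)\in N$ list distinct members of $\A$. We shall show that $\A$ is not maximal.

Fix $\delta$ with $\A,\bar A\in N_\delta$, and a regular $\Omega\ge\lambda,\kappa$ such that $\X\cap\mathcal P(\delta)\subseteq\X^\Omega$. From now on we work in $L[G^\Omega][K]$, a set generic extension, and drop the superscript $\Omega$. Say that a statement, or a name given by a definition, is \emph{based on $\eta$} if its only parameters are ordinals, $\X$, $g_\eta$ and $k_\eta$. Every member of $N_\delta$ has a name based on some $\eta<\kappa$. Fix $\xi$ such that $\A$ and $\bar A$ have names based on $\xi$. We may assume that $\dot\A$ is forced to be almost disjoint.

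We view the extension in one of two ways.

\emph{Case I:} $\lambda\in\{\omega,\theta\}$. Let $U=L[G]$, $\nu=\mu$, $\Lambda=\{\theta\}$ and $\R=\D$.

\emph{Case II:} $\lambda\ge\kappa$. Let $U=L$, $\nu=\theta$, let $\Lambda$ be the set of regular cardinals in $[\kappa,\Omega]$, and let $\R=\E_\theta*\dot\Q$.

Let $\E$, $\T$ and the rows be those of Definition 7 for this choice. In both cases $\R$ is $\nu^+$-cc, and each $a\in\R$ has a first coordinate $e(a)\in\E$. The extension of $U$ is given by the pairs $(a,t)\in\R\times\T$, where $(a',t')\le(a,t)$ iff $a'\le a$ and $(e(a'),t')\le(e(a),t)$. Let $Z$ be the generic for $\R$. Let $\T_\eta=\{t\res\eta:t\in\T\}$, and let $W_\eta$ be the extension of $U$ by the pairs in $\R\times\T_\eta$.

Each $\pi=\pi_{\zeta\eta}$ acts on $\E$, on the coordinates, and hence on all names. This gives involutions of $\R$, of $\T$, and of the whole forcing. In Case II the action on $\R$ moves $E$ and leaves $K$ unchanged; this makes sense because $\Q$ depends only on $L[E]$. In both cases $\pi$ fixes $g_\zeta$, $k_\zeta$ and the members of $\T_\zeta$. It preserves the model $L[g_{\eta'},k_{\eta'}]$ for each $\eta'>\eta$, and so it preserves $\X$. It also preserves $W_{\zeta'}$ for $\zeta'\le\zeta$.

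\textbf{Subclaim 1:} Let $\xi\le\eta$, and let $\varphi$ be a statement based on $\eta$, which may also mention $W_\xi$. Suppose that $(a,t)\Vdash\varphi$.

a. $(a,t\res\eta)\Vdash\varphi$. In Case I, $a$ may also be restricted to $v_\eta$. In particular, sets of ordinals with names based on $\eta$ belong to $W_\eta$.

b. If $\xi<\eta$, there is $a'\in\R$ which is compatible with $\pi_{\xi\eta}a'$, such that $(a',t\res\eta)\Vdash\varphi$.

\textbf{Proof:} \emph{Case I.} Let $p=(a,t)$, and suppose that some $q$ extends the restriction of $p$ to $v_\eta$ and forces $\neg\varphi$. Take $\zeta>\eta$ such that all coordinates of $p$ and $q$ lie in $v_\zeta$. Then $\pi_{\eta\zeta}q$ still forces $\neg\varphi$. It is compatible with $p$, as $\pi_{\eta\zeta}[v_\zeta]\cap v_\zeta=v_\eta$. This proves (a). For (b), let $a'$ be the restriction of $a$ to $v_\eta$.

\emph{Case II.} If (a) fails, then by Claim 8(1) there are conditions $(a_1,t_0)\Vdash\varphi$ and $(a_1,t_1)\Vdash\neg\varphi$ with $t_0\res\eta=t_1\res\eta$. We may assume that $\dom t_0=\dom t_1$. For each row $r$ of this domain not lying in $v_\eta$, let $\dot z_r$ name the symmetric difference of the two stems. Shrink both clubs at $r$ to lie above a bound $\gamma_r$ for these stems.

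Consider the dense set of conditions which mention all these rows and have their clubs there above $\gamma_r$. Replacing each stem $\dot s$ at $r$ by $\dot s\triangle\dot z_r$, and transforming the names of clubs recursively, is an automorphism of this set. It replaces $h_r$ by $h_r\triangle z_r$, where $z_r\in L[E\res m]$ for $r=(\lambda',m)$. So it fixes $\R$, $g_\eta$, $k$ and $W_\xi$, and it preserves every $L[g_\zeta]$. Hence it preserves $\varphi$. But it maps $(a_1,t_1)$ to a condition with the same stems as $(a_1,t_0)$, contradicting Claim 8(2).

For (b), let $\pi=\pi_{\xi\eta}$ and $a=(e,\dot q)$. As $\E_\theta$ is $\theta$-closed, we may assume that $e$ decides the $\D$-part of $\dot q$, its rows and its stems. Let $c=e^{-1}\{1\}\cap(\kappa\times v_\eta)$. Let $e'$ be the restriction to $\dom e$ of the characteristic function of $c\cup\pi c$. Then $e'$ is compatible with $\pi e'$, and $e'\res v_\eta=e\res v_\eta$ by Observation 3(1).

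The flip on the set where $e$ and $e'$ differ maps each $\E\res m$ onto itself, so it extends to the whole forcing. It leaves $E\res v_\eta$, $K$, $t\res\eta$ and all the sets $h_r$ unchanged, and it preserves $\X$ and $W_\xi$. Let $a'=(e',\dot q')$ be the image of $a$. Then $(a',t\res\eta)\Vdash\varphi$. Finally, $e'\cup\pi e'$ forces that $\dot q'$ and $\pi\dot q'$ have the same $\D$-part and the same stems. So $a'$ and $\pi a'$ are compatible. $\square$

The next subclaim is the heart of the proof.

\textbf{Subclaim 2:} If $\lambda>\mu$ then $\A\subseteq W_\xi$.

\textbf{Subclaim 3:} If $\lambda>\mu$ and $r=(\lambda,v_{\xi+\omega})$, then $h_r\setminus C$ is bounded for every club $C\in W_\xi$ of $\lambda$.

\textbf{Subclaim 4:} Subclaims 2 and 3 imply the main claim for $\lambda>\mu$.

\textbf{Proof of subclaim 4:} Work in $N$. For $i<\lambda$, let $x_i$ be the least element of $A_i\setminus\bigcup_{j<i}A_j$ which is at least $\beta_i=\min(h_r\setminus(i+1))$. The set $X=\{x_i:i<\lambda\}$ is unbounded and is almost disjoint from each $A_j$.

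Let $A$ be any other member of $\A$. By subclaims 1 and 2, the club
\[
C=\{\beta<\lambda:A\cap A_i\subseteq\beta\text{ for all }i<\beta\}
\]
belongs to $W_\xi$. By subclaim 3, $\beta_i\in C$ for all large $i$, and then $x_i\notin A$. So $X$ is almost disjoint from every member of $\A$. $\square$

\textbf{Proof of subclaim 2:} Suppose not. Then for some $\eta>\xi$ and some name $\dot A$ based on $\eta$, a condition $(a_0,u_0)$ forces the statement $\psi$: ``$\dot A\in\dot\A\setminus W_\xi$''. By subclaim 1 we may take $u_0\in\T_\eta$. Let $\pi=\pi_{\xi\eta}$, and let $\varphi_\beta$ be the statement ``$\psi$ and $\beta\in\dot A$''.

\emph{Step 1.} There are $w\in\R$ and $u\in\T_\eta$ with the following property:

\begin{quote}
$(*)$ For all $w'\le w$, all $u'\le u$ in $\T_\eta$ and all $\gamma<\lambda$, there are $\beta>\gamma$, $w''\le w'$ and $u''\le u'$ in $\T_\eta$ such that both $(w'',u'')$ and $(\pi w'',u'')$ force $\varphi_\beta$.
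\end{quote}

To see this, let $H'$ be $\T_\eta$-generic over $U$ with $u_0\in H'$. Let $Y$ be the set of $\beta<\lambda$ for which there are $t\in H'$ and $a_\beta\in\R$ such that $(a_\beta,t)\Vdash\varphi_\beta$ and $a_\beta$ is compatible with $\pi a_\beta$. Given $t\le u_0$ in $\T_\eta$, we can extend $(a_0,t)$ to force $\varphi_\beta$ for some $\beta$ as large as we like. By Claim 8(4a) and subclaim 1, it follows by density that $Y$ is unbounded.

For $\beta\in Y$ choose $b_\beta\le a_\beta,\pi a_\beta$. In $U[H']$ the cardinal $\lambda$ is regular, and $\R$ is $\lambda$-cc by Easton's lemma. So some $w\in\R$ forces that $b_\beta\in\dot Z$ for unboundedly many $\beta\in Y$. Let $u\le u_0$ in $H'$ force this. If $w''\le b_\beta$, then both $w''$ and $\pi w''$ extend $a_\beta$, since $\pi$ is an involution. This gives $(*)$.

\emph{Step 2.} The condition $p=(w,u\cup\pi u)$ forces $\psi$ and $\pi\psi$, and forces that $\dot A\cap\pi\dot A$ is unbounded.

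Here $u\cup\pi u$ is a function, because the common rows lie in $v_\xi$, where $\pi$ acts trivially. Let $(w_1,t)\le p$ and $\gamma<\lambda$. By Claim 8(4a) we may assume that $t\le u\cup\pi u$ in $\T$. Put
\[
t_0=t\res\eta,\qquad t_1=(\pi t)\res\eta.
\]
Both extend $u$, and $t_0\res\xi=t_1\res\xi$. By adding trivial values we may assume that they have the same domain. At most $\nu$ sets $m$ occur in its rows: in Case I by the size of the supports, and in Case II by Observation 3(3).

Apply Claim 6(4) to $e(w_1)$ and to those $m$ which are not contained in $v_\xi$, obtaining $e_0$ and $e_1$. Let $w'$ be $w_1$ with its first coordinate enlarged by $e_0\cup\pi e_1$. Then $e(w')\supseteq e_0$ and $e(\pi w')\supseteq e_1$. By Claim 8(4b) there is $u'\le u$ in $\T_\eta$ such that $(e_i,u')$ is equivalent to $(e_i,t_i)$ for $i<2$. Now let $\beta$, $w''$ and $u''$ be given by $(*)$. We have
\[
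(w'',u'')\le(w'',t_0)\qquad\text{and}\qquad(\pi w'',u'')\le(\pi w'',t_1).
\]
Applying $\pi$ to the second inequality gives $(w'',\pi u'')\le(w'',\pi t_1)$. Note that $\pi t_1$ is the part of $t$ lying in $\pi[v_\eta]$.

Let $q$ have $\R$-part $w''$, and let it agree with $u''$ on the rows lying in $v_\eta$, with $\pi u''$ on the rows lying in $\pi[v_\eta]$, and with $t$ elsewhere. Then $q\le(w_1,t)$. Also $q$ extends both $(w'',u'')$ and $\pi(\pi w'',u'')$, so it forces $\varphi_\beta$ and $\pi\varphi_\beta$. This proves step 2.

\emph{Step 3.} Since $\pi$ fixes $\dot\A$, the condition $p$ forces that $\dot A$ and $\pi\dot A$ are members of $\dot\A$ with unbounded intersection. So it forces $\dot A=\pi\dot A$. By subclaim 1, $\dot A$ is added by $\R$ and the rows lying in $v_\eta$, while $\pi\dot A$ is added by $\R$ and the rows lying in $\pi[v_\eta]$. These two sets of rows are downward closed, and their intersection is the set of rows lying in $v_\xi$. So the two extensions are mutually generic over $W_\xi$. Thus $p\Vdash\dot A\in W_\xi$, contradicting $\psi$. $\square$

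\textbf{Proof of subclaim 3:} Let $m=v_{\xi+\omega}$, and let $G_r$ be the induced generic for $\PP_r$. The rows of cardinal $\le\lambda$ lying in $v_\xi$ are all $\prec r$. The rows of larger cardinal add no new subsets of $\lambda$ to the extension given by $\R$ and these rows, by Claim 8(3,5) and Easton's lemma. So $C\in U[G_r][Z]$.

We use the following fact twice. Let $\chi\in\Lambda\cup\{\nu\}$, and let $\mathbb A$ be a $\chi^+$-cc forcing with $\E\res m$ as a complete subforcing. Then the quotient of $\mathbb A$ over $\E\res m$ is $\chi^+$-cc in $U[G_r^{>\chi}]$. Indeed, by Easton's lemma it is so in an extension by $\T^{>\chi}\times\E\res m$, and such an extension contains $U[G_r^{>\chi}]$.

Taking $\mathbb A=\R$ and $\chi=\nu$, we see that $U[G_r][Z]$ is a $\lambda$-cc extension of $U[G_r]$. So $C$ contains the value of some $\PP_r$-name $\dot C'$ for a club. If $\lambda=\nu^+$, this is already a tail name.

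Otherwise, for $\chi\in\Lambda\cap\lambda$, take $\mathbb A=\PP_r^{\le\chi}$. Then $U[G_r]$ is a $\chi^+$-cc extension of $U[G_r^{>\chi}]$. So the set $C_\chi$ of ordinals which this quotient forces into $\dot C'$ is a club with a $\PP_r^{>\chi}$-name. The sets $C_\chi$ decrease as $\chi$ grows. There are fewer than $\lambda$ of them, because $\lambda$ is a successor. Their intersection is therefore a club contained in $C$ which has a tail name. Now use Definition 7(5). $\square$

\textbf{Subclaim 5:} The main claim holds for $\lambda=\omega$.

\textbf{Proof:} We are in Case I. Let $\Q_\eta$ be the part of $\Q$ lying in $v_\eta$, and $K_\eta=K\cap\Q_\eta$. By subclaim 1, $\bar A\in U[K_\xi]$, and a condition in $K_\xi$ forces that $\bar A$ lists distinct members of $\dot\A$. By Easton's lemma and the $\theta$-cc of $\D$, the reals of $U[K_\xi]$ are those added to $L$ by the part of $\D$ lying in $v_\xi$.

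In this extension of $L$, choose an ultrafilter $\U$ containing every set which almost includes all but finitely many $A_n$. Note that
\begin{quote}
$(**)$ no member of $\U$ is almost disjoint from all but at most one of the $A_n$.
\end{quote}
Some coordinate $(v_{\xi+\omega},\dot\U')$ of $\D$ names an ultrafilter extending $\U$. So $\U$ has an infinite pseudo-intersection $X\in N$. We claim that $X$ is almost disjoint from every member of $\A$.

Suppose that $A\in\A$ has infinite intersection with $X$, so that $A$ meets every member of $\U$. Take $\eta>\xi$ such that $A$ has a name $\dot A$ based on $\eta$. By subclaim 1, we may regard $\dot A$ as a name over $U[K_\xi]$ for the quotient $\Q'=\Q_\eta/K_\xi$. Moreover, some $p\in\Q'$ forces that $\dot A\in\dot\A$ and that $\dot A$ meets every member of $\U$. For $q\le p$, the set
\[
B_q=\{n:\text{some }q'\le q\text{ in }\Q'\text{ forces }n\in\dot A\}
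\]
lies in $U[K_\xi]$ and meets every member of $\U$. Hence $B_q\in\U$, and any two of these sets have infinite intersection. So $(p,p)$ forces in $\Q'\times\Q'$ that the two values of $\dot A$ have infinite intersection.

Let $\pi=\pi_{\xi\eta}$, and take a generic $K'\supseteq K_\xi$ for $\Q$ which contains $p$ and $\pi p$. Then $K'_\eta$ and $(\pi K')_\eta$ are mutually generic for $\Q'$. The two values of $\dot A$ belong to the same almost disjoint family, the value of $\dot\A$, so they are equal. By mutual genericity their common value lies in $U[K_\xi]$. It meets every member of $\U$, so it belongs to $\U$. This contradicts $(**)$. $\square$

This completes the proof of the main claim, and of both theorems. $\square$

One might weaken the requirement $|\A|\ge\lambda$ to ``$\A$ is not of cardinality $<\lambda$''. Under $DC$ this changes nothing for $\lambda=\omega$. In $N$ it changes nothing above $\mu$ either, with one possible exception.

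\textbf{Claim 12:} Let $\lambda>\mu$ be regular, $\lambda\ne\mu^{++}$. In $N$, every maximal almost disjoint family $\A\subseteq[\lambda]^\lambda$ is well-orderable and has size $<\lambda$.

\textbf{Proof:} Suppose that $|\A|\ge\lambda$ in $V^*$. If $\lambda=\theta$, then $\lambda$ injects into $\A$ in $N$, by closure under $\theta$-sequences. If $\lambda>\kappa$, then $\lambda$ many members of $\A$ have names based on the same $\eta<\kappa$, and the set of all such members is well-orderable in $N$. Either way we contradict the main claim.

So $|\A|<\lambda$ in $V^*$, and the members of $\A$ are pairwise disjoint above some $\gamma<\lambda$. The map $A\mapsto\min(A\setminus\gamma)$ is an injection which belongs to $N$. $\square$

\section*{Open problems}

The proof leaves the following questions open.

1. Is $ZF+DC_{\aleph_2}+$``no regular cardinal carries a mad family'' equiconsistent with $ZFC$? What if $\aleph_2$ is replaced by an arbitrary $\aleph_\alpha$?

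For $\aleph_2$, our method would need an analogue of Claim 4 for the countable subsets of $\omega_3$.

2. Can one also exclude, without large cardinals, the infinite maximal almost disjoint subfamilies of $[\aleph_\omega]^{\aleph_\omega}$?

3. Does Claim 12 hold for $\lambda=\mu^{++}$?

A counterexample would be a maximal family which is not well-orderable, and all of whose well-orderable subfamilies have size at most $\mu^+$.

\section*{References}

[CJT] W. Chan, S. Jackson and N. Trang, Almost disjoint families under determinacy, Adv. Math. 437 (2024).

[CuSh] J. Cummings and S. Shelah, Cardinal invariants above the continuum, Ann. Pure Appl. Logic 75 (1995), 251--268.

[He] S. H. Hechler, On the existence of certain cofinal subsets of ${}^\omega\omega$, in: Axiomatic Set Theory, Proc. Sympos. Pure Math. 13, Part II (1974), 155--173.

[HwSh1] H. Horowitz and S. Shelah, Can you take Toernquist's inaccessible away?, arXiv:1605.02419.

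[HwSh2] H. Horowitz and S. Shelah, On the non-existence of $\kappa$-mad families, arXiv:1906.09538.

[Je] T. Jech, Set Theory, third millennium edition, Springer, 2003.

[LHR] C. Lambie-Hanson and A. Rinot, Knaster and friends III: Subadditive colorings, arXiv:2106.10730.

[Ma] A. R. D. Mathias, Happy families, Ann. Math. Logic 12 (1977), 59--111.

[Mi] W. Mitchell, Aronszajn trees and the independence of the transfer property, Ann. Math. Logic 5 (1972), 21--46.

[Td] S. Todorcevic, Walks on Ordinals and Their Characteristics, Progress in Mathematics 263, Birkh\"auser, 2007.

[To] A. T\"ornquist, Definability and almost disjoint families, Adv. Math. 330 (2018), 61--73.

\end{document}
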